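\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Critical exponents of pure morphic words\\ over a fixed alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the critical exponents of the binary words generated by
iterating a morphism: the finite ones are $2$ and the rational and quadratic
numbers $\alpha\ge 7/3$. More generally, for every algebraic number
$\alpha\ge2$ we find the least number of letters needed to generate a word
with critical exponent $\alpha$.
\end{abstract}

\section{Introduction}
A word $w$ has \emph{period} $q$, where $1\le q\le|w|$, if any two of its
letters at distance $q$ are equal. We then call $w$ a $|w|/q$~\emph{power},
and its prefix of length $q$ the \emph{root}. A \emph{square} is a $2$~power.
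The \emph{critical exponent} $E(\mathbf{x})$ of an infinite word $\mathbf{x}$
is the supremum of the numbers $\beta$ for which some subword of $\mathbf{x}$
is a $\beta$~power. An infinite word is \emph{pure morphic} if it is the limit
of the words $h^n(o)$, where $h$ is a morphism and $o$ is a letter whose image
begins with $o$; we say that $h$ \emph{generates} it. A morphism is
\emph{non-erasing} if no letter has empty image, \emph{uniform} if all images
of letters have the same length, and \emph{primitive} if some power of its
incidence matrix is positive.

The Thue--Morse word is pure morphic and has critical exponent $2$
\cite{Thu12}. Currie, Rampersad, and Shallit \cite{CRS06} showed that the
critical exponents of binary words are dense in $(2,\infty)$. Krieger and
Shallit \cite{KrS07} then realized every real $\alpha>1$ over some finite
alphabet, and Currie and Rampersad \cite{CR08} realized every real $\alpha>2$
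over two letters.

For pure morphic words there are further restrictions. Their critical
exponents need not be rational, since Mignosi and Pirillo \cite{MP92} found
the value $(5+\sqrt5)/2$ for the Fibonacci word. Two obstructions are known,
one arithmetic \cite{Kri07,Kri08,Kri09} and one combinatorial \cite{Ram05}.

\begin{theorem}[Krieger]
\label{krieger}
Let $\mathbf{x}$ be generated by a non-erasing morphism on $k$ letters, and
suppose that $E(\mathbf{x})$ is finite. Then $E(\mathbf{x})$ is algebraic of
degree at most $k$. It is rational if the morphism is uniform.
\end{theorem}

\begin{theorem}[Rampersad]
\label{rampersad}
The only pure morphic binary words with no $\beta$~power for any
$\beta\ge7/3$ are the Thue--Morse word and its complement.
\end{theorem}

Rampersad also gave a uniform binary morphism showing that the constant $7/3$
cannot be increased. In this paper we prove that for exponents at least $2$
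there is no other obstruction. As far as we know, this has not previously been
established over any alphabet.

\begin{theorem}
\label{binary}
A real number $\alpha$ is the critical exponent of a pure morphic binary word
if and only if $\alpha=2$, or $\alpha\ge7/3$ and $\alpha$ is rational or
quadratic. The values obtained from uniform morphisms are exactly the rational
ones among these.
\end{theorem}

\begin{theorem}
\label{main}
Let $\alpha\ge2$ be algebraic of degree $d$. The least number of letters on
which a non-erasing morphism generates a word with critical exponent $\alpha$
is
\[
\max(d,3)\quad\text{if } 2<\alpha<7/3,
\qquad\qquad
\max(d,2)\quad\text{otherwise.}
\]
The minimum is attained by a primitive morphism.
\end{theorem}

Thus for $k\ge3$, the finite critical exponents $\alpha\ge2$ of words generated
by non-erasing morphisms on at most $k$ letters are precisely the algebraic
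numbers $\alpha\ge2$ of degree at most $k$. Our method does not treat the range
$1<\alpha<2$.

The proof has a combinatorial part and an arithmetic part. First we construct
morphisms whose repetitions are completely known and whose incidence matrices
can be prescribed with great freedom. The device of planting one power in a
squarefree background is borrowed from \cite{KrS07}, and the device of
following a maximal repetition through the iterates of a morphism is borrowed
from \cite{Kri07}. Then we take the incidence matrix to be multiplication by a
multiple of a Pisot number, in a suitable basis. A common prefix of the images
keeps the exponents of the iterated repetition below their limit.

We write $[w]$ for the Parikh vector of a word $w$, regarded as a column. For a
vector $z$ we write $|z|$ for the \emph{sum} of its coordinates, so that
$|w|=|[w]|$.

\section{Properties of two uniform morphisms}
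A \emph{run} of period $q$ in an infinite word is an occurrence of a subword,
finite or infinite, that has period $q$, has length at least $2q$, and cannot
be extended on either side keeping this period. We do not require $q$ to be the
least period. A run or an occurrence of a square, of period $q$, \emph{links}
positions $i$ and $i+q$ if it contains both. A run is determined by any one
pair of positions that it links.

If $g$ is a morphism, the \emph{blocks} of $g(w)$ are the images of the letters
of $w$. We call a uniform morphism $g$ \emph{rigid} if it is injective on
letters and satisfies the following conditions for all letters $x,y,z$.
\begin{enumerate}
\item[(a)] If $x\ne y$ and $g(xy)=t\,g(z)\,u$ with $t$ and $u$ nonempty, then
$u$ is not a prefix of the image of a letter.
\item[(b)] If $g(z)=tu$, where $t$ is a prefix of $g(x)$ and $u$ is a suffix of
$g(y)$, then $z=x$ or $z=y$.
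\end{enumerate}
The next lemma records a standard argument; compare \cite[Section~5]{KS04}.

\begin{lemma}
\label{align}
Let $g$ be rigid with images of length $L$, and let $w$ be a word in which
adjacent letters are distinct. For every square $U$ of period at least $3L$ in
$g(w)$ there is a square $U'$ in $w$ with the following property: whenever $U'$
links two letters, $U$ links some pair of corresponding positions in their
blocks.
\end{lemma}

\begin{proof}
The first half of $U$ contains two consecutive blocks. By (a), their copy in
the second half begins at the beginning of a block. Hence the period is $jL$
for some integer $j$. Let $U$ begin in the block of $w_0$, and let
$w_1,w_2,\ldots$ be the subsequent letters of $w$. Then $w_i=w_{i+j}$ for
$1\le i<j$.

If $U$ begins at the beginning of a block, take $U'=w_0\cdots w_{2j-1}$.
Otherwise $g(w_j)$ is a nonempty prefix of $g(w_{2j})$ followed by a nonempty
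suffix of $g(w_0)$, both of which lie in $U$. By (b) we have $w_j=w_0$ or
$w_j=w_{2j}$, and we take $U'=w_0\cdots w_{2j-1}$ or $U'=w_1\cdots w_{2j}$
accordingly.
\end{proof}

Karhum\"aki and Shallit \cite[Section~5]{KS04} introduced the morphism
\begin{eqnarray*}
\kappa(\mathtt a) & = & 011010011001001101001 \\
\kappa(\mathtt b) & = & 100101100100110010110 \\
\kappa(\mathtt c) & = & 011010011011001101001 \\
\kappa(\mathtt d) & = & 100101100110110010110
\end{eqnarray*}
and proved the following, the rigidity being a step in their proof.

\begin{theorem}[Karhum\"aki and Shallit]
\label{ks}
The morphism $\kappa$ is rigid. If $w$ is squarefree, then $\kappa(w)$ contains
no $\beta$~power with $\beta>7/3$.
\end{theorem}

A morphism is \emph{squarefree} if it maps squarefree words to squarefree
words. Brandenburg \cite{Bra83} showed that every finite alphabet admits a
uniform squarefree morphism into $\{\mathtt a,\mathtt b,\mathtt c\}^*$. We need
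a slight refinement.

\begin{lemma}
\label{gamma}
There are arbitrarily large alphabets $\Gamma$ admitting a rigid squarefree
morphism $\gamma:\Gamma^*\to\{\mathtt a,\mathtt b,\mathtt c\}^*$ such that all
images of letters have the same Parikh vector and begin with $\mathtt c$, at
least half of them end with $\mathtt a$, at least one ends with $\mathtt b$, and
none ends with $\mathtt c$.
\end{lemma}

\begin{proof}
For $1\le i\le N$ let $\rho(i)=\$\,i\,(i+1)\cdots N\,1\cdots(i-1)$. A square in
$\rho(w)$ must contain $\$$, so its period is a multiple of $N+1$. Its letters
in the positions just after the symbols $\$$ then form a square of $w$. Hence
$\rho$ is squarefree. Compose $\rho$ with one of Brandenburg's morphisms to
obtain a uniform squarefree morphism $\gamma_0$ whose images have the same
Parikh vector and the same first letter.

Let $z$ be the longest common suffix of these images, and obtain $\gamma(i)$
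from $\gamma_0(i)$ by moving $z$ to the front. Two of the new images end with
different letters. Let $\Gamma$ consist of all the letters except one letter
$i_0$, different from these two. For $w\in\Gamma^*$ the word $\gamma(w)$ is a
subword of $\gamma_0(i_0w)$, so $\gamma$ is squarefree on $\Gamma$. All its
images begin with the same letter, and therefore none ends with that letter.
Renaming the letters gives the stated first and last letters.

It remains to check rigidity. A squarefree morphism is injective on letters.
If $\gamma(xy)=t\,\gamma(z)\,u$ with $t,u$ nonempty, then both $\gamma(xz)$ and
$\gamma(zy)$ contain squares, so $x=z=y$. This gives (a). Under the hypothesis
of (b), the word $\gamma(yzx)$ contains $utut$, so $z=x$ or $z=y$.
\end{proof}

\section{Morphisms with a prescribed repetition}
Fix $k\ge2$. We construct morphisms on an alphabet $\Sigma$ of $k$ letters,
using an intermediate alphabet $\Delta$ and a morphism
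$\varphi:\Delta^*\to\Sigma^*$.
\begin{itemize}
\item If $k=2$, let $\Sigma=\{0,1\}$,
$\Delta=\{\mathtt a,\mathtt b,\mathtt c,\mathtt d\}$, $\varphi=\kappa$, and
$\alpha_0=7/3$.
\item If $k\ge3$, let $\Sigma=\Delta$ contain $\mathtt a,\mathtt b,\mathtt c$,
let $\varphi$ be the identity, and let $\alpha_0=2$.
\end{itemize}
The letters of $\Delta$ other than $\mathtt a,\mathtt b,\mathtt c$ are called
\emph{extra}. Fix $\gamma$ as in Lemma~\ref{gamma}, with $\Gamma$ sufficiently
large in terms of $k$. The length $L$ of its images is then large as well.

Let $w$ be a word over $\{\mathtt a,\mathtt b,\mathtt c\}$ in which adjacent
letters are distinct. A \emph{decoration} of $w$ is obtained by inserting at
most one letter into each gap between adjacent letters. An inserted letter must
be an extra letter or, only when $k\ge3$, a copy of one of its two neighbours.
No letter may be copied twice, and a letter that is copied is called
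\emph{doubled}.

\begin{lemma}
\label{decor}
Let $y$ be a decoration of $w$, and let $U$ be a square in $y$ that is not a
doubled letter together with its copy. Then there is a square $U'$ in $w$, of
period at most that of $U$, such that whenever $U'$ links two letters that are
not doubled, $U$ links them too.
\end{lemma}

\begin{proof}
Erase the extra letters from $U$. No two of them are adjacent, so the result is
a nonempty square $uu$. Divide $u$ into maximal groups of equal letters, and
let $x_1,\ldots,x_m$ be the letters of the successive groups. If $m=1$, then
$uu$ is a doubled letter with its copy. These are adjacent in $y$, so $U=uu$,
which is excluded. If $m>1$ and $x_1\ne x_m$, then $uu$ comes from the square
$(x_1\cdots x_m)^2$ in $w$. If $m>1$ and $x_1=x_m$, then it comes from
$(x_1\cdots x_{m-1})^2x_1$, and we take the initial square. In both cases the
letters linked by this square correspond to the $i$th groups of the two copies
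of $u$, for some $i$. When neither letter is doubled, these groups are single
positions linked by $U$.
\end{proof}

Decorations allow us to adjust Parikh vectors. In each image of $\gamma$ we fix
some distinct interior gaps, called \emph{sites}: one for each extra letter
and, if $k\ge3$, one for each $x\in\{\mathtt a,\mathtt b,\mathtt c\}$. The site
for $x$ is the gap after an occurrence of $x$ that is neither the first nor the
last letter of the image. A \emph{site decoration} of $\gamma(u)$ inserts
letters only at their own sites.

Let $B=[\varphi(\gamma(i))]$, which does not depend on $i\in\Gamma$. Let
$D_1,D_2,\ldots$ be the vectors $[\varphi(x)]$, where $x$ ranges over the
letters that have sites. Let $\Lambda$ be the group generated by $B$ and the
$D_j$, and put
\[
\mathcal{O}=\Bigl\{\lambda\Bigl(B+\sum_j\theta_jD_j\Bigr) :
\lambda>0,\ 0<\theta_j<1\Bigr\}.
\]

\begin{lemma}
\label{parikh}
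The group $\Lambda$ has finite index in $\mathbb{Z}^k$, and $\mathcal{O}$ is an
open cone of positive vectors. Let $f\in\mathcal{O}$, and let $z\in\Lambda$ vary
so that $z=tf+O(1)$ as $t\to\infty$. For all large $t$ there is an $n\ge4$ such
that, for every $u\in\Gamma^n$, the word $\gamma(u)$ has a site decoration $y$
with $[\varphi(y)]=z$.
\end{lemma}

\begin{proof}
If $k\ge3$, the $D_j$ are the unit vectors. If $k=2$, the only one is
$D_1=[\kappa(\mathtt d)]$. The frequency of $1$ is $11/21$ in
$\kappa(\mathtt c)$ and $\kappa(\mathtt d)$, and $10/21$ in $\kappa(\mathtt a)$
and $\kappa(\mathtt b)$, so $B$ and $D_1$ are independent. The first assertion
follows.

Write $f=\lambda(B+\sum\theta_jD_j)$. Then $z=nB+\sum\delta_jD_j$ with integers
$n=t\lambda+O(1)$ and $\delta_j=n\theta_j+O(1)$. Indeed, for $k=2$ we expand $z$
in the basis $B,D_1$ of $\Lambda$, and for $k\ge3$ we take
$n=\lfloor t\lambda\rfloor$. For large $t$ we have $0\le\delta_j\le n$, and we
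use the $j$th site in exactly $\delta_j$ of the blocks.
\end{proof}

We now describe the morphisms. Their images will have the form
\[
h(\ell)=s\,w_\ell\qquad(\ell\in\Sigma),
\]
where the words $w_\ell$ have pairwise distinct first letters and pairwise
distinct last letters.

Choose $g_{\mathtt a},g_{\mathtt b}\in\Gamma$ whose images end with $\mathtt a$
and $\mathtt b$. If $k\ge3$, let $p$ be the longest common prefix of the images
of $\gamma$. It is nonempty, and since the images are squarefree, the letters
that follow it in these images are the two letters of
$\{\mathtt a,\mathtt b,\mathtt c\}$ other than its last letter. Choose
$e,e'\in\Gamma$ whose images continue $p$ with these two letters. Next choose
further letters of $\Gamma$, distinct from each other and from those already
chosen: the \emph{markers} $m_*$, $m_\ell$, $n_\ell$ ($\ell\in\Sigma$), a letter
$\#$ whose image ends with $\mathtt a$, and a set $T$ of three letters.

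Let $\sigma$, $\tau$, and $\tau_\ell$ ($\ell\in\Sigma$) be squarefree words
over $T$. We require that $|\tau|\ge3$, that each $\tau_\ell$ be nonempty, and
that $\sigma$ be nonempty if $k\ge3$. Let $r$ be a prefix of $(\tau\#)^\omega$
of length greater than $2|\tau\#|$, not ending with $\#$ if $k\ge3$. Put $o=0$
if $k=2$ and $o=\mathtt c$ if $k\ge3$, and define
\begin{eqnarray*}
V(o) & = & \sigma\,e_o\,m_o\,r\,m_*\,\tau_o\,n_o\,g_o,\\
V(\ell) & = & \sigma\,e_\ell\,m_\ell\,\tau_\ell\,n_\ell\,g_\ell
\qquad(\ell\ne o),
\end{eqnarray*}
where $e_\ell$ and $g_\ell$ are specified below. We obtain $h(\ell)$ by
inserting letters into $\gamma(V(\ell))$ and then applying $\varphi$.

We give arbitrary site decorations to $\gamma(\sigma)$, $\gamma(\tau)$, and the
$\gamma(\tau_\ell)$. The decoration of $\gamma(\sigma)$ is the same for all
$\ell$, and that of $\gamma(\tau)$ is repeated periodically along $\gamma(r)$.
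Let $P$ and $R$ be the images under $\varphi$ of the decorated words
$\gamma(\tau\#)$ and $\gamma(r)$. Thus $R$ is a prefix of $P^\omega$. The only
other insertions are the following.

Case 1: $k=2$. The $e_\ell$ are empty, $g_0=g_{\mathtt a}$, and
$g_1=g_{\mathtt b}$. Insert $\mathtt d$ just before $\gamma(m_1)$, and on both
sides of $\gamma(r)$. Let $s$ be the image under $\kappa$ of the decorated word
$\gamma(\sigma)$. Then $w_0$ begins with $0$ and ends with $1$, while $w_1$
begins with $1$ and ends with $0$.

Case 2: $k\ge3$. If the image of $e$ or $e'$ begins with $p\ell$, let $e_\ell$
be that letter. Otherwise let $e_\ell=e$, and insert $\ell$ after the prefix
$p$ of $\gamma(e_\ell)$. If $\ell\notin\{\mathtt a,\mathtt b\}$, let
$g_\ell=g_{\mathtt a}$ and append $\ell$ to $\gamma(g_\ell)$; for
$\ell=\mathtt c$ this doubles the first letter of the next image. Double the
first and last letters of $\gamma(r)$, placing the copies outside $R$. Let $s$
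be the decorated word $\gamma(\sigma)$ followed by $p$. Then $w_\ell$ begins and
ends with $\ell$.

In both cases $h(o)$ begins with $o$, so $h$ generates a word $\mathbf{x}$. We
have
\[
\mathbf{x}=h(\mathbf{x})=\varphi(\mathbf{y}),
\]
where $\mathbf{y}$ is a decoration of $\gamma(V(\mathbf{x}))$. The blocks of the
markers and of $\#$ contain no insertions and no doubled letters.

Moreover, the occurrence of $R$ in $h(o)$ cannot be extended with period $|P|$.
For $k=2$, an extension would need $1$ on the left or $0$ on the right, whereas
$\kappa(\mathtt d)$ ends with $0$ and begins with $1$. For $k\ge3$, it would
need $\mathtt a$ on the left or $\mathtt c$ on the right, whereas the
neighbouring letters are $\mathtt c$ on the left and $\mathtt a$ or $\mathtt b$
on the right.

\begin{proposition}
\label{runs}
Every run of period $q$ in $\mathbf{x}$ is of one of the following types:
\begin{enumerate}
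\item its length is at most $\alpha_0q$;
\item it is an occurrence of $R$, and $q$ is a multiple of $|P|$;
\item it is $h(U)s$, with root $h(U_0)$, where $U$ is a run in $\mathbf{x}$ with
root $U_0$. (If $U$ is infinite, the final $s$ is omitted.)
\end{enumerate}
\end{proposition}

\begin{proof}
We first locate the squares in $V(\mathbf{x})$. The maximal subwords containing
no marker are the $\tau_\ell$, the word $r$, the words $g_{\ell'}\sigma e_\ell$,
and the prefix $\sigma e_o$. All of these except $r$ are squarefree, and every
square in $r$ contains $\#$. So a square in $V(\mathbf{x})$ links either two
occurrences of the same marker, or two occurrences of $\#$ in the same copy of
$r$. In particular its period is at least $4$.

A square of period less than $3L$ in $\gamma(V(\mathbf{x}))$ would lie in the
image of seven consecutive letters, and these form a squarefree word. Hence all
squares in $\gamma(V(\mathbf{x}))$ have period at least $3L$. By
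Lemma~\ref{decor}, so do all squares in $\mathbf{y}$ other than doubled letters.

Now consider a run of period $q$ in $\mathbf{x}$ that is not of type~1. If
$k\ge3$, then $q>1$, since $\mathbf{y}$ does not contain three consecutive equal
letters. Let $Y$ be the square at the beginning of the run. If $k=2$, then
$q\ge63$. For otherwise the prefix of the run of length
$\lfloor7q/3\rfloor+1\le145$ would lie in the image of eight consecutive letters
of $\mathbf{y}$. These form a squarefree word, contrary to Theorem~\ref{ks}. We
may therefore apply Lemma~\ref{align} to $\kappa$ and to the square at the
beginning of the run, obtaining a square $Y$ in $\mathbf{y}$.

In both cases, whenever $Y$ links two letters of $\mathbf{y}$, the run links
corresponding positions in their images under $\varphi$. Apply Lemma~\ref{decor}
to $Y$, and then Lemma~\ref{align} with $g=\gamma$. We obtain a square in
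$V(\mathbf{x})$. Since the blocks of the markers and of $\#$ are undecorated,
there are two possibilities.

Case 1: the run links corresponding positions in the images of two occurrences
of $\#$ in the same copy of $r$. Then it links two positions of an occurrence of
$R$, and $q$ is a multiple of $|P|$. This occurrence has period $q$ and cannot
be extended, so the run is of type~2.

Case 2: the run links corresponding positions in the images of two occurrences
of a marker. Each marker occurs exactly once in exactly one of the words
$V(\ell)$. So, writing $\mathbf{x}=x_0x_1\cdots$, the run links corresponding
positions in $h(x_i)$ and $h(x_j)$ for some $i<j$ with $x_i=x_j$. Let $U$ be the
maximal occurrence of a subword with period $j-i$ that contains
$x_i\cdots x_j$, and let $U_0$ be its root. The images of two distinct letters
have longest common prefix $s$ and have different last letters. Hence the run is
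exactly $h(U)s$, and its root is $h(U_0)$. If $U$ were a proper prefix of
$U_0U_0$, we would have $|h(U)s|<2|h(U_0)|$, because $s$ is shorter than every
image. Therefore $U$ is a run, and the given run is of type~3.
\end{proof}

For a finite word $U$, define its \emph{descendants} by $U^{(0)}=U$ and
$U^{(n+1)}=h(U^{(n)})s$. If $U$ is a subword of $\mathbf{x}$ and a power with
root $U_0$, then $U^{(n)}$ is a subword of $\mathbf{x}$ and a power with root
$h^n(U_0)$. By induction on the period, Proposition~\ref{runs} shows that every
run in $\mathbf{x}$ is a descendant of a run of type~1 or~2. Thus $E(\mathbf{x})$
is the supremum of the numbers
\begin{equation}
\label{sup}
\frac{|R^{(n)}|}{|h^n(P)|}
\qquad\text{and}\qquad
\frac{|U^{(n)}|}{|h^n(U_0)|},
\end{equation}
where $n\ge0$ and $U$ ranges over the runs of type~1, with root $U_0$.

\section{Words with a prescribed critical exponent}
We begin with rational exponents, for which a uniform morphism suffices.

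\begin{theorem}
\label{rational}
For every rational $\alpha\ge7/3$, some primitive uniform binary morphism
generates a word with critical exponent $\alpha$.
\end{theorem}

\begin{proof}
Use the construction with $k=2$ and $\sigma$ empty, so that $s$ is empty. Choose
$\tau$ and $r$ with $|r|/|\tau\#|=\alpha$, and choose $\tau_0$ and $\tau_1$ so
that $|V(0)|=|V(1)|$. Use exactly one site, in $\gamma(\tau_1)$. Each of the two
images then receives two letters $\mathtt d$, so $h$ is uniform. It is primitive
because both images contain both letters. In (\ref{sup}) the first ratio is
always $\alpha$, and the second is at most $7/3$.
\end{proof}

In general the exponent of $R^{(n)}$ varies with $n$. We must arrange both that
it tends to $\alpha$ and that it never exceeds $\alpha$. We use the classical
fact that every real number field $K$ is generated by a \emph{Pisot number}: an
algebraic integer $\theta>1$ whose other conjugates have modulus less than $1$
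(see \cite[Chapter~I]{Sal63}).

\begin{theorem}
\label{algebraic}
Let $k\ge2$, and let $\alpha$ be a real algebraic number of degree at most $k$
that is not an integer. Suppose that $\alpha>7/3$, or that $k\ge3$ and
$\alpha>2$. Then some primitive morphism on $k$ letters generates a word with
critical exponent $\alpha$.
\end{theorem}

\begin{proof}
We have $\alpha>\alpha_0$. Fix $0<\eta<1/2$ so small that
\begin{equation}
\label{eta}
2+\frac{(\alpha_0-2)(1+2\eta)+2\eta}{1-2\eta}<\alpha.
\end{equation}
We choose, in order, a basis, a correction vector, the repetition $R$, and the
incidence matrix.

\medskip
\noindent{\bf The basis.}
Let $K=\mathbb{Q}(\alpha)$ if $\alpha$ is irrational, and
$K=\mathbb{Q}(\sqrt2)$ otherwise. Its degree $d$ satisfies $2\le d\le k$. Let
$\iota_2,\ldots,\iota_d$ be its embeddings in $\mathbb{C}$ other than the
inclusion. Identify $\mathbb{Q}^k$ with $K\oplus\mathbb{Q}^{k-d}$. For
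$\zeta\in K$, let $M_\zeta$ be the rational matrix that multiplies the first
summand by $\zeta$ and annihilates the second. Diagonalizing these matrices
simultaneously gives
\begin{equation}
\label{spectral}
M_\zeta=\zeta\,f\omega+\sum_{i=2}^d\iota_i(\zeta)\,\Pi_i.
\end{equation}
Here $f$ is a real column and $\omega$ a real row with $\omega f=1$, and
$f\omega,\Pi_2,\ldots,\Pi_d$ are mutually annihilating idempotents independent
of $\zeta$. The coordinates of $\omega$ span a space of dimension $d$ over
$\mathbb{Q}$.

A change of basis $A\in GL_k(\mathbb{Q})$ replaces $(\omega,f)$ by
$(\omega A^{-1},Af)$. The group $GL_k(\mathbb{R})$ acts transitively on the
pairs with $\omega f=1$, and $GL_k(\mathbb{Q})$ is dense in it. We can therefore
bring our pair arbitrarily close to $((1,\ldots,1),f_0)$, where
$f_0\in\mathcal{O}$ and $|f_0|=1$. So we may assume that
\[
f\in\mathcal{O}\qquad\text{and}\qquad
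1-\eta<\omega_\ell<1+\eta\quad\text{for all }\ell\in\Sigma.
\]

\medskip
\noindent{\bf The correction vector.}
The vectors $z\in\Lambda$ with $M_\alpha z\in\Lambda$ form a subgroup of finite
index in $\mathbb{Z}^k$. For each $t>0$ choose a vector $z_t$ in this subgroup
with $z_t=tf+O(1)$. Since $M_\alpha f=\alpha f$, there is a constant $C>0$ such
that $|M_\alpha z_t|\le\alpha|z_t|+C$ for all $t$.

We claim that there is a vector $v\in\Lambda$ with
\begin{equation}
\label{v}
0<\omega v<\eta\qquad\text{and}\qquad|v|>C.
\end{equation}
Two coordinates of $\omega$, say $\omega_1$ and $\omega_2$, have an irrational
ratio. Let $D$ be a positive integer with $D\mathbb{Z}^k\subseteq\Lambda$. There
are integers $i,j$ with $0<i\omega_1-j\omega_2<\eta/D$ and with $i$ arbitrarily
large of either sign. For $v=D(i,-j,0,\ldots,0)^{\mathsf T}$ we have
$|v|=Di(1-\omega_1/\omega_2)+O(1)$, and the claim follows.

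\medskip
\noindent{\bf The repetition.}
Put $j=\lfloor\alpha\rfloor\ge2$. With $v$ fixed, the vectors
\[
z'=M_\alpha z_t-v-jz_t\qquad\text{and}\qquad z''=z_t-z'-B
\]
lie in $\Lambda$, and equal $(\alpha-j)tf+O(1)$ and $(j+1-\alpha)tf+O(1)$
respectively. Both coefficients are positive because $\alpha$ is not an integer.
Fix a large $t$. By Lemma~\ref{parikh} there is a squarefree word
$\tau=\tau'\tau''$ over $T$ such that $\gamma(\tau')$ and $\gamma(\tau'')$ have
site decorations whose images under $\varphi$ have Parikh vectors $z'$ and
$z''$. Take $r=(\tau\#)^j\tau'$. Then $[P]=z_t$ and
\begin{equation}
\label{R}
[R]=M_\alpha[P]-v.
\end{equation}
In particular $|R|<\alpha|P|$, by (\ref{v}).

\medskip
\noindent{\bf The incidence matrix.}
Let $\theta$ be a Pisot number generating $K$. As $\mathbb{Z}[\theta]$ is a
finitely generated group, there is a positive integer $D'$ such that
$D'M_\zeta\mathbb{Z}^k\subseteq\Lambda$ for all $\zeta\in\mathbb{Z}[\theta]$. Put
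$\xi=D'\theta^N$ and $M=M_\xi$. As $N\to\infty$ we have $\xi\to\infty$ and
$\iota_i(\xi)\to0$ for $i\ge2$, so $M=\xi f\omega+o(1)$.

Let $M^{\ell}$ denote the column of $M$ indexed by the letter $\ell$. The vectors
\[
(M-I)v=\xi(\omega v)f+O(1)
\qquad\text{and}\qquad
M^{\ell}-(M-I)v=\xi(\omega_\ell-\omega v)f+O(1)
\]
lie in $\Lambda$, and the coefficients $\omega v$ and $\omega_\ell-\omega v$ are
positive. The parts of $s$ and $w_\ell$ that do not come from $\sigma$ and
$\tau_\ell$ have already been fixed, and their Parikh vectors lie in $\Lambda$.
Subtract these vectors and apply Lemma~\ref{parikh}. For all large $N$ we can
thereby choose $\sigma$, the $\tau_\ell$, and their site decorations so that
\[
[s]=(M-I)v\qquad\text{and}\qquad[h(\ell)]=M^{\ell}\quad(\ell\in\Sigma).
\]
The incidence matrix of $h$ is then $M$. It is positive for large $N$, so $h$ is
primitive.

\medskip
\noindent{\bf The exponents.}
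For any finite word $U$ we have
\begin{equation}
\label{desc}
[U^{(n)}]=M^n[U]+(I+M+\cdots+M^{n-1})[s]=M^n([U]+v)-v.
\end{equation}
Together with (\ref{R}), this gives
\[
|R^{(n)}|-\alpha|h^n(P)|=\bigl|M^n(M_\alpha-\alpha I)[P]\bigr|-|v|.
\]
For $n\ge1$, formula (\ref{spectral}) yields
\[
M^n(M_\alpha-\alpha I)=
\sum_{i=2}^d\iota_i(\xi)^n\bigl(\iota_i(\alpha)-\alpha\bigr)\Pi_i,
\]
which tends to $0$ as $N\to\infty$, uniformly in $n\ge1$. Since $P$ and $v$ do not
depend on $N$, for large $N$ we have
\[
-2|v|<|R^{(n)}|-\alpha|h^n(P)|<0\qquad(n\ge1).
\]
We have also seen that $|R|<\alpha|P|$. Hence the first ratio in (\ref{sup}) is
always less than $\alpha$, and it tends to $\alpha$ as $n\to\infty$.

It remains to bound the second ratio. Let $U=U_0U_0U'$ be a run of type~1, so
that $|U'|\le(\alpha_0-2)|U_0|$. For $n=0$ the ratio is at most $\alpha_0$. For
$n\ge1$ put $\lambda_n=\xi^n|f|$. If $N$ is large, then (\ref{spectral}) and
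(\ref{v}) give
\[
(1-2\eta)\lambda_n<|h^n(\ell)|<(1+2\eta)\lambda_n
\qquad\text{and}\qquad
|M^nv|<2\eta\lambda_n
\]
for all $n\ge1$ and all letters $\ell$. By (\ref{desc}), and since $|v|>0$,
\[
\frac{|U^{(n)}|}{|h^n(U_0)|}
\le2+\frac{(\alpha_0-2)(1+2\eta)|U_0|+2\eta}{(1-2\eta)|U_0|}.
\]
This is less than $\alpha$ by (\ref{eta}). Therefore $E(\mathbf{x})=\alpha$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
At least two letters are needed, and at least $d$ are needed by
Theorem~\ref{krieger}. If $2<\alpha<7/3$, then Theorem~\ref{rampersad} shows that
two letters do not suffice.

Conversely, for $\alpha=2$ take the Thue--Morse morphism. For rational
$\alpha\ge7/3$ use Theorem~\ref{rational}. For irrational $\alpha>7/3$ use
Theorem~\ref{algebraic} with $k=d$, and for $2<\alpha<7/3$ use it with
$k=\max(d,3)$. All of these morphisms are primitive.
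\end{proof}

\begin{proof}[Proof of Theorem~\ref{binary}]
Every infinite binary word contains a square. An infinite word generated by an
erasing binary morphism is periodic, so its critical exponent is infinite. The
first assertion now follows from Theorem~\ref{main} and Theorem~\ref{krieger}.
The second follows from Theorems~\ref{krieger} and~\ref{rational}, since the
Thue--Morse morphism is uniform.
\end{proof}

Our construction relies on squarefree words, and so it leaves the following
problem open.

\begin{quote}
Let $k\ge3$, and let $\alpha<2$ be algebraic of degree at most $k$ and greater
than Dejean's repetition threshold for $k$ letters. Is $\alpha$ the critical
exponent of a pure morphic word over $k$ letters?
\end{quote}

\end{document}
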